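# Covert Learning of All Heavy Fourier Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study covert learning, in which an intermediary sees all of a learner's membership queries and should be unable to tell them from random examples. We obtain the following results.

- Assuming that the planted XOR problem is hard, we give a covert Goldreich–Levin algorithm that uses a single oracle and finds the heavy Fourier coefficients of *every degree*. It runs in polynomial time for thresholds $\gamma=n^{-o(1)}$. For inverse-polynomial thresholds it runs in time $n^{h(n)}$, where $h$ may grow arbitrarily slowly. Earlier algorithms were limited to logarithmic degree [CK21] or needed several non-colluding servers [HJ23].
- We make the algorithm sound against a computationally unbounded intermediary that alters the answers. For this, the learner needs $\mathrm{poly}(1/\gamma)$ private random examples, independent of $n$.
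- With $k$ servers and perfect privacy, the algorithm of [HJ23] makes a number of queries exponential in $k$. We show that every efficient non-adaptive algorithm must do so, unless LPN is easy with preprocessing.

As an application, we obtain covert and verifiable learners for parity decision trees, DNFs of parities, and majorities of parities.

## 1 Introduction

Can a learner design its experiments so that an observer believes they were picked at random? Membership queries make many learning problems tractable, but they can also reveal what the learner is looking for. Anyone who records the queries and their answers can usually repeat the learner's analysis.

Canetti and Karchmer [CK21], following Ishai, Kushilevitz, Ostrovsky and Sahai [IKOS19], formalised this concern as *covert learning*. The transcript of a covert learner must be computationally indistinguishable from one that can be generated from random examples. In *covert verifiable learning*, the observer may also change the answers, and the learner must avoid being misled.

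The central test case is the Goldreich–Levin algorithm [GL89, KM93]. Given query access to $f:\mathbb F_2^n\to\{-1,1\}$, it finds all Fourier coefficients of magnitude at least $\gamma$. It underlies the query learners for decision trees and DNFs [KM93, Jac97, GKK08]. With random examples alone, the task is as hard as learning parity with noise (LPN), even for constant $\gamma$.

Two partial covert versions are known. Canetti and Karchmer find heavy coefficients of degree $O(\log n)$, assuming subexponential hardness of LPN. Holmgren and Jawale [HJ23] handle all degrees, but split the queries among $k$ servers that must not all collude, at a cost exponential in $k$. This leaves two questions. Can all heavy coefficients be found covertly when one observer sees every query? Is the exponential dependence on $k$ necessary?

### 1.1 Our Results

We answer both questions positively, under the assumptions and in the parameter ranges stated below.

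#### 1.1.1 A Covert Goldreich–Levin Algorithm

A *$\gamma$-approximate spectrum* of $f$ is an explicitly listed linear combination $p$ of characters such that $|\hat f(a)-\hat p(a)|\le\gamma$ for every $a$. It identifies every coefficient larger than $\gamma$ and approximates its value.

We use the *planted XOR assumption*. It says that a list of $\lambda^2$ random vectors in $\mathbb F_2^\lambda$ remains pseudorandom if a hidden set of $k=\omega(1)$ of them is made to sum to zero (see Section 2.3).

**Theorem 1.1** (Covert Goldreich–Levin; see Theorem 3.1 and Corollary 3.3). *Under the planted XOR assumption, there is a non-adaptive algorithm with pseudorandom queries that computes a $\gamma$-approximate spectrum of any Boolean function. Its running time is*

1. *$\mathrm{poly}(n)$, if $\gamma=n^{-o(1)}$;*
2. *$n^{h(n)}$, if $\gamma=1/\mathrm{poly}(n)$, for any prescribed efficiently computable, non-decreasing and unbounded function $h$.*

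In both cases, security holds against observers of size polynomial in the learner's running time. We do not achieve strictly polynomial time for inverse-polynomial $\gamma$. Our assumption also differs from that of [CK21], and we know of no implication between the two.

#### 1.1.2 Tolerating a Tampering Intermediary

If the intermediary can alter answers, the learner needs some trusted information about $f$. We show that very little suffices.

**Theorem 1.2** (Covert verifiable Goldreich–Levin; see Theorem 4.1). *Theorem 1.1 continues to hold for a two-round learner that also receives $\mathrm{poly}(1/\gamma)$ private random examples and may reject. No intermediary, even an unbounded one, can make it output an incorrect spectrum with probability more than $1/10$.*

Soundness is unconditional, and the number of private examples depends neither on $n$ nor on the security parameter.

#### 1.1.3 Learning Concept Classes

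**Theorem 1.3** (Covert learners; see Theorem 5.1). *Under the planted XOR assumption, the following are covertly and verifiably learnable under the uniform distribution with accuracy $\varepsilon$, from $\mathrm{poly}(s/\varepsilon)$ private examples:*

- *parity decision trees of size $s$, in the agnostic setting;*
- *$s$-term DNFs of parities and majorities of $s$ parities, in the realisable setting.*

*The running time is $\mathrm{poly}(n)$ if $s/\varepsilon=n^{o(1)}$, and $n^{h(n)}$ if $s/\varepsilon=\mathrm{poly}(n)$.*

Functions in these classes can have all of their Fourier weight at degree $\Omega(n)$, where a low-degree algorithm finds nothing.

#### 1.1.4 The Cost of Perfect Privacy

A $k$-server algorithm is *perfectly covert* if the queries seen by any $k-1$ servers are independent and uniform.

**Theorem 1.4** (Lower bound for $k$ servers; see Theorem 6.1). *Suppose that LPN with noise rate $1/4$ is hard even after arbitrary preprocessing of the sample points. Let $k\ge3$ and $1/\mathrm{poly}(n)\le\gamma<1/8$. Then every polynomial-time, non-adaptive, perfectly covert $k$-server algorithm for computing a $\gamma$-approximate spectrum makes more than $(8\gamma)^{-k}/(100n)$ queries.*

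For small $\gamma$, this matches the upper bound $\mathrm{poly}(n,\gamma^{-k})$ up to a constant factor in the exponent. In particular, such algorithms can use only $O(\log n)$ servers for constant $\gamma<1/8$, and only $O(1)$ servers for $\gamma=n^{-\Omega(1)}$.

### 1.2 Technical Overview

#### 1.2.1 Proof Outline of Theorems 1.1 and 1.2

**Hiding a query in a sum.** Adding independent noise to the coordinates of a query shrinks a character by a factor exponential in its degree. To reach all degrees, we use exact linear relations and hide the *positions* that take part in them.

Suppose that the learner wants to query $z$. It chooses $k$ random points with sum $z$, scatters them in a long list of uniform points, and queries the whole list. The product of the $k$ relevant labels has expectation $\sum_a\hat f(a)^k\chi_a(z)$. This function has a coefficient of magnitude at least $\gamma^k$ wherever $f$ has one of magnitude at least $\gamma$, regardless of degree. We run Goldreich–Levin on it.

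Each list is pseudorandom even if $z$ is known. The heavily correlated targets of Goldreich–Levin therefore leak nothing. The learner pays $\gamma^{-O(k)}$, while the known attacks cost $\lambda^{\Omega(k)}$.

**Checking the result.** An intermediary may try to suppress a heavy coefficient. Given a candidate $p$, the learner therefore estimates $\sum_a\hat g(a)^4$ for the residual $g=f-p$. This sum is an average of $g(x)g(y)g(z)g(x+y+z)$.

We take $x,y,z$ from the private examples and query only $x+y+z$, which is uniform. We mix these queries with further private examples whose labels the learner already knows. The intermediary cannot tell the two kinds apart, so each false answer is caught with probability $1/2$.

#### 1.2.2 Proof Outline of Theorem 1.4

For a parity with correlation $O(\gamma)$, we may pretend that each answer is informative with probability $\rho=O(\gamma)$ and is a coin flip otherwise. We show that the informative queries are jointly close to uniform.

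The entropy deficiency of a set of queries is a supermodular function of the set, and it vanishes if the set misses some server. Subsampling the queries of one server multiplies the expected deficiency by at most $\rho$. After all $k$ servers are subsampled, it is at most $\rho^kqn$, where $q$ is the number of queries. If this is small, the algorithm is solving LPN on essentially uniform points, with its own coins as advice.

### 1.3 Related Work

The closest works are [CK21] and [HJ23]. The use of $k$-tuples of queries with a prescribed sum comes from Holmgren and Jawale, who send each member of a tuple to a different server. Theorem 1.1 replaces their non-collusion assumption with a computational one.

Hidden sparse dependencies among random vectors were used as trapdoors for public-key encryption by Agrawal et al. [ASSVV24], and for pseudorandom codes by Christ and Gunn [CG24].

Goldwasser et al. [GRSY21] gave an interactive Goldreich–Levin protocol that hides trusted examples among the queries to a prover. Gur et al. [GJKRSS24] made the number of examples independent of $n$ by estimating sums of fourth powers of Fourier coefficients. Section 4 uses both techniques. Those protocols do not aim at privacy, and the prover sees the correlated queries.

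The procedure of Section 5 follows the boosting arguments of [TTV09, Fel10, Fel12], with a calibration step as in [GHKRW23]. We include its short proof for completeness.

### 1.4 Future Directions

- Is there a single-oracle covert algorithm that runs in strictly polynomial time for $\gamma=1/\mathrm{poly}(n)$?
- Our security is at best quasi-polynomial in the learner's running time. Can it be made subexponential for constant $\gamma$?
- Does Theorem 1.4 extend to adaptive algorithms?

## 2 Preliminaries

Logarithms are in base two, $e_i$ is the $i$-th unit vector, and $\mathrm{sgn}(0)=1$.

### 2.1 Fourier Analysis

For $a\in\mathbb F_2^n$, let $\chi_a(x)=(-1)^{a\cdot x}$. For real functions on $\mathbb F_2^n$, write $\langle f,g\rangle=\mathbf E_x[f(x)g(x)]$ and $\hat f(a)=\langle f,\chi_a\rangle$. Let $\|\hat f\|_1=\sum_a|\hat f(a)|$ and $\|\hat f\|_\infty=\max_a|\hat f(a)|$.

Plancherel's identity states that $\langle f,g\rangle=\sum_a\hat f(a)\hat g(a)$. In particular, $\sum_a\hat f(a)^2=1$ for a Boolean function $f$.

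**Fact 2.1.** *Let $k\ge2$, and let $x_1,\dots,x_k$ be uniform subject to $x_1+\dots+x_k=z$. Then for every real function $f$,*
$$\mathbf E\big[f(x_1)\cdots f(x_k)\big]=\sum_a\hat f(a)^k\chi_a(z).$$

*Proof.* Substitute $x_k=z+x_1+\dots+x_{k-1}$ and expand every factor in characters. Averaging over $x_1,\dots,x_{k-1}$ removes all terms except those whose $k$ characters coincide. ∎

**Fact 2.2** ([GL89, KM93]). *Given query access to $h:\mathbb F_2^n\to[-1,1]$, one can compute an $\eta$-approximate spectrum of $h$ with probability $1-\delta$ in time $\mathrm{poly}(n,1/\eta,\log(1/\delta))$.*

### 2.2 Covert Algorithms

Throughout, $\lambda\ge n$ is the security parameter. Our learners choose their queries independently of all answers, which allows a simple definition.

**Definition 2.3** (Covertness). *Such a learner is* covert *if no circuit of size $\mathrm{poly}(\lambda)$ distinguishes its sequence of queries, with non-negligible advantage, from equally many independent uniform points.*

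This gives a simulation guarantee of the kind required in [CK21]. If $f$ has a circuit of size $\mathrm{poly}(\lambda)$, then the queries together with their labels are indistinguishable from random examples of $f$, even for a distinguisher that knows this circuit. Indeed, the distinguisher could compute the labels itself. The view of an efficient tampering intermediary is simulated by running it on random examples. The learner's final output, including whether it rejects, is not part of this view.

### 2.3 The Planted XOR Problem

Let $m=\lambda^2$. To sample from $\mathsf P_{\lambda,k}$, choose a uniform $k$-subset $K\subseteq[m]$. Then output $v_1,\dots,v_m\in\mathbb F_2^\lambda$, uniform subject to $\sum_{j\in K}v_j=0$. Let $\mathrm{Adv}_k(\lambda,s)$ be the largest advantage with which a circuit of size $s$ distinguishes $\mathsf P_{\lambda,k}$ from uniform.

Call a function $k=k(\lambda)$ *admissible* if it is efficiently computable, takes odd values, tends to infinity, and satisfies $3\le k\le\log\lambda$ for all large $\lambda$.

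**Assumption 2.4** (Planted XOR). *For every admissible $k$ and every polynomial $s$, the function $\mathrm{Adv}_{k(\lambda)}(\lambda,s(\lambda))$ is negligible.*

This is decisional $k$-XOR in the sparse regime [ASSVV24]. Equivalently, it is the problem of detecting a planted word of weight $k$ in a random linear code. Meet-in-the-middle and information-set decoding both take time $\lambda^{\Omega(k)}$ at these parameters. Each application below needs the assumption for only one function $k$.

## 3 A Covert Goldreich–Levin Algorithm

**Theorem 3.1** (Formal version of Theorem 1.1). *Let $n\le\lambda$, let $3\le k\le\lambda$ be odd, and let $\gamma,\delta\in(0,1/2]$. There is a non-adaptive algorithm with query access to $f:\mathbb F_2^n\to\{-1,1\}$ that runs in time $\mathrm{poly}(\lambda,\gamma^{-k},\log(1/\delta))$ and satisfies the following.*

- ***Correctness:*** *With probability at least $1-\delta$, it outputs $p=\sum_{a\in L}c_a\chi_a$ such that $L$ contains every $a$ with $|\hat f(a)|\ge\gamma$, and every $a\in L$ satisfies*
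$$|\hat f(a)|\ge\gamma/2\qquad\text{and}\qquad|c_a-\hat f(a)|\le\gamma/4 .$$
*In particular, $p$ is a $\gamma$-approximate spectrum of $f$.*
- ***Pseudorandomness:*** *A circuit of size $s$ distinguishes its queries from uniform with advantage at most $B\cdot\mathrm{Adv}_k(\lambda,s+O(\lambda^3))$, where $B=O(n^2\gamma^{-2k}\log\frac1{\gamma\delta})$.*

We begin with the building block. For $z\in\mathbb F_2^n$, a *block with target $z$* consists of a secret uniform $k$-subset $K\subseteq[m]$ and points $x_1,\dots,x_m\in\mathbb F_2^n$ that are uniform subject to $\sum_{j\in K}x_j=z$. The learner queries all $m$ points. The *value* of the block is $\prod_{j\in K}f(x_j)$.

**Lemma 3.2.** *For every fixed $z$, a circuit of size $s$ distinguishes the points of a block with target $z$ from uniform with advantage at most $\mathrm{Adv}_k(\lambda,s+O(\lambda^3))$.*

*Proof.* Given $v_1,\dots,v_m\in\mathbb F_2^\lambda$, keep the first $n$ coordinates of each vector and add $z$ to each result. This map has a circuit of size $O(\lambda^3)$ and sends uniform lists to uniform lists. Since $k$ is odd, it turns the constraint $\sum_{j\in K}v_j=0$ into $\sum_{j\in K}x_j=z$. It therefore sends $\mathsf P_{\lambda,k}$ exactly to the distribution of a block with target $z$. ∎

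*Proof of Theorem 3.1.* Set
$$\ell=\lceil\log(1+2n\gamma^{-2k})\rceil,\qquad N=2^\ell-1,\qquad R=\lceil\log(2/(\gamma^2\delta))\rceil .$$

> **Algorithm 1: Covert Goldreich–Levin**
>
> 1. Repeat the following $R$ times, independently.
>    - Choose $r_1,\dots,r_\ell\in\mathbb F_2^n$ uniformly. For each non-empty $J\subseteq[\ell]$, let $r_J=\sum_{j\in J}r_j$.
>    - For each such $J$ and each $i\in[n]$, query a fresh block with target $r_J+e_i$. Let $Y_{J,i}$ be its value.
>    - For each $b\in\mathbb F_2^\ell$ and $\sigma\in\{-1,1\}$, form a candidate $a\in\mathbb F_2^n$ by
>    $$(-1)^{a_i}=\mathrm{sgn}\Big(\sigma\sum_J(-1)^{\sum_{j\in J}b_j}\,Y_{J,i}\Big).$$
> 2. Query $M=\lceil32\gamma^{-2}\ln(R2^{\ell+3}/\delta)\rceil$ fresh uniform points. For each candidate $a$, let $c_a$ be the average of $f\chi_a$ over these points.
> 3. Let $L$ be the set of candidates with $|c_a|\ge3\gamma/4$. Output $p=\sum_{a\in L}c_a\chi_a$.

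**Correctness.** Fix $a$ with $|\hat f(a)|\ge\gamma$, and consider one repetition. Take $b_j=a\cdot r_j$ and $\sigma=\mathrm{sgn}(\hat f(a)^k)$. The summands that determine the $i$-th bit of the corresponding candidate are
$$Z_{J,i}=\sigma\,\chi_a(r_J)\,Y_{J,i}.$$
Since $r_J$ is uniform, Fact 2.1 gives
$$\mathbf E[Z_{J,i}]=\sigma\sum_{a'}\hat f(a')^k\,\mathbf E\big[\chi_a(r_J)\chi_{a'}(r_J+e_i)\big]=(-1)^{a_i}|\hat f(a)|^k .$$

The points $r_J$ are pairwise independent, and different blocks use independent coins. Hence, for fixed $i$, the $N$ signs $Z_{J,i}$ are pairwise independent. By Chebyshev's inequality, their sum is zero or has the wrong sign with probability at most $1/(N\gamma^{2k})\le1/(2n)$. A union bound over $i$ shows that this repetition produces $a$ with probability at least $1/2$.

There are at most $\gamma^{-2}$ such vectors $a$. All of them are candidates, except with probability $\gamma^{-2}2^{-R}\le\delta/2$.

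There are at most $R2^{\ell+1}$ candidates, and they are independent of the points in Step 2. By Hoeffding's inequality, all estimates $c_a$ are within $\gamma/4$ of $\hat f(a)$, except with probability
$$R2^{\ell+1}\cdot2e^{-M\gamma^2/32}\le\delta/2.$$
In that case, Step 3 keeps every candidate with $|\hat f(a)|\ge\gamma$ and none with $|\hat f(a)|<\gamma/2$.

**Pseudorandomness.** There are $B=RNn$ blocks. Condition on the vectors $r_j$ of all repetitions. The targets are now fixed, the blocks are independent, and the points in Step 2 are independent and uniform.

Replace the blocks by uniform lists one at a time. For each replacement, we may hard-wire the best values of all other queries into the distinguisher and apply Lemma 3.2. Summing the $B$ advantages and averaging over the $r_j$ gives the claimed bound.

**Complexity.** The algorithm makes $B\lambda^2+M$ queries, none of which depends on an answer. Its running time is polynomial in this number. ∎

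**Corollary 3.3.** *Under Assumption 2.4, let $k$ be admissible and let $c>0$ be a constant. For $\gamma\ge\lambda^{-c/k(\lambda)}$ and $\delta\ge2^{-\lambda}$, Algorithm 1 runs in time $\mathrm{poly}(\lambda)$ and is covert. Consequently, Theorem 1.1 holds.*

*Proof.* We have $\gamma^{-k}\le\lambda^c$, so both the running time and $B$ are polynomial in $\lambda$. This proves the first statement.

For Item 1 of Theorem 1.1, let $\gamma=\gamma(n)=n^{-o(1)}$ be efficiently computable and at most $1/2$. Take $\lambda=n$, and let $k$ be the largest odd integer not exceeding $\log n/\log(1/\gamma)$. This $k$ is admissible, and $\gamma\ge\lambda^{-1/k}$.

For Item 2, let $\gamma\ge n^{-c}$. We may assume that $h(n)\le\log n$. Let $k(\lambda)$ be the largest odd integer not exceeding $h(\lfloor2^{\sqrt{\log\lambda}}\rfloor)^{1/2}$, which is admissible. Set $u=\lfloor\sqrt{h(n)}\rfloor$ and $\lambda=n^u$.

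Since $\lambda\le n^{\log n}$, we have $2^{\sqrt{\log\lambda}}\le n$, and so $k(\lambda)\le u$. Thus $\gamma\ge\lambda^{-c/k(\lambda)}$. The running time is $n^{O(u)}\le n^{h(n)}$ for large $n$. ∎

## 4 Covert Verification with Few Private Examples

The learner now has a private source of examples $(x,f(x))$ with $x$ uniform. Its queries go to an intermediary, which may know $f$ and may return arbitrary signs.

**Theorem 4.1** (Formal version of Theorem 1.2). *For $n,\lambda,k,\gamma,\delta$ as in Theorem 3.1, there is a learner with the parameters*

$$\left[\begin{array}{rl}\text{private examples:}&O(\gamma^{-24}\log(1/\delta))\\ \text{rounds of queries:}&2\\ \text{queries and running time:}&\mathrm{poly}(\lambda,\gamma^{-k},\log(1/\delta))\end{array}\right]$$

*that satisfies the following for every $f:\mathbb F_2^n\to\{-1,1\}$.*

- ***Completeness:*** *If all answers are correct, it outputs a $\gamma$-approximate spectrum of $f$ with probability at least $1-\delta$.*
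- ***Soundness:*** *For every intermediary, the probability that it outputs some $p$ with $\|\hat f-\hat p\|_\infty>\gamma$ is at most $\delta$.*
- ***Covertness:*** *Under the hypotheses of Corollary 3.3, it is covert.*

*Proof.* Set
$$\tau=\gamma^2/2,\qquad C=4/\tau,\qquad t=\lceil128\,C^8\gamma^{-8}\ln(4/\delta)\rceil .$$

> **Protocol 2: Covert verifiable Goldreich–Levin**
>
> 1. Run Algorithm 1 through the intermediary, with threshold $\tau$ and confidence parameter $\delta/2$. Let $p$ be its output, and write $g=f-p$.
> 2. For each $i\in[t]$, draw private examples at four points $x_i,y_i,z_i,w_i$, and draw a uniform bit $b_i$. Set $v_i=w_i$ if $b_i=0$, and $v_i=x_i+y_i+z_i$ if $b_i=1$.
> 3. Query $v_1,\dots,v_t$, and receive $u_1,\dots,u_t\in\{-1,1\}$.
> 4. Reject if $\|\hat p\|_1>3/\tau$, or if $u_i\ne f(w_i)$ for some $i$ with $b_i=0$.
> 5. Compute
> $$S=\frac2t\sum_{i=1}^t b_i\,g(x_i)g(y_i)g(z_i)\big(u_i-p(v_i)\big).$$
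> Output $p$ if $S\le\gamma^4/2$, and reject otherwise.

The function $p$ is fixed before Step 2. Condition on everything in Step 1, and suppose that $\|\hat p\|_1\le3/\tau$, since otherwise the learner rejects. Then $|g|\le C$ everywhere.

Let $S^*$ be the value of $S$ with each $u_i$ replaced by $f(v_i)$. It is an average of $t$ independent variables in $[-2C^4,2C^4]$. By Fact 2.1, applied to four points with sum zero, their mean is $\mu=\sum_a\hat g(a)^4$. Hoeffding's inequality gives
$$\Pr\big[|S^*-\mu|\ge\gamma^4/4\big]\le2\exp\Big(-\frac{t\gamma^8}{128\,C^8}\Big)\le\frac\delta2.\tag{1}$$

**Completeness.** With probability at least $1-\delta/2$, the correctness guarantee of Theorem 3.1 holds with threshold $\tau$. Every $a\in L$ then satisfies
$$|c_a|\le\tfrac32|\hat f(a)|\le\tfrac3\tau\hat f(a)^2,$$
so $\|\hat p\|_1\le3/\tau$. Moreover, $|\hat g(a)|\le\min\{\tau,|\hat f(a)|\}$ for every $a$. Hence $\mu\le\tau^2=\gamma^4/4$.

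Honest answers pass Step 4 and give $S=S^*$. By (1), the learner outputs $p$ except with a further probability of $\delta/2$. Since $\tau\le\gamma$, the output is a $\gamma$-approximate spectrum.

**Soundness.** Suppose that $\|\hat g\|_\infty>\gamma$, so that $\mu>\gamma^4$. Let $E=\{i:u_i\ne f(v_i)\}$.

For either value of $b_i$, the point $v_i$ is uniform. The bits $b_1,\dots,b_t$ are therefore independent of the intermediary's view, and hence of $E$. The label check in Step 4 passes only if $b_i=1$ for all $i\in E$. Given $E$, this has probability $2^{-|E|}$. So the probability that $|E|>\log(2/\delta)$ and the check passes is at most $\delta/2$.

If instead $|E|\le\log(2/\delta)$, then
$$|S-S^*|\le\frac{4C^3\log(2/\delta)}{t}\le\frac{\gamma^4}4 .$$
Outside the event in (1), we have $S^*>3\gamma^4/4$. Thus $S>\gamma^4/2$, and the learner rejects. The total error probability is at most $\delta$.

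**Covertness.** The first round is covert by Corollary 3.3, because $\tau^{-k}=2^k\gamma^{-2k}\le\lambda^{2c+1}$. The second round is always sent. Its queries are independent and uniform, and independent of everything in the first round.

**Complexity.** The learner draws $4t=O(\gamma^{-24}\log(1/\delta))$ private examples. The number of candidates in Algorithm 1 is bounded regardless of the answers, so the time bound holds against every intermediary. ∎

## 5 From Spectra to Hypotheses

For Boolean functions, let $\mathrm{dist}(f,g)=\Pr_x[f(x)\ne g(x)]$.

**Theorem 5.1** (Formal version of Theorem 1.3). *Let $W\ge1$, $\varepsilon\in(0,1)$ and $\eta=\varepsilon/(6W)$. There is an algorithm that receives an $\eta$-approximate spectrum $p$ of $f:\mathbb F_2^n\to\{-1,1\}$ and $\mathrm{poly}(1/\eta)\log(1/\delta)$ random examples of $f$, and makes no queries to $f$. It runs in time polynomial in $n$, $1/\eta$, $\log(1/\delta)$ and the description length of $p$. With probability at least $1-\delta$, it outputs a Boolean circuit $H$ such that:*

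1. *$\mathrm{dist}(f,H)\le\mathrm{dist}(f,c)+\varepsilon$ for every Boolean $c$ with $\|\hat c\|_1\le W$;*
2. *$\mathrm{dist}(f,H)\le\varepsilon$ if some real function $P$ satisfies $\|\hat P\|_1\le W$ and $f(x)P(x)\ge1$ for all $x$.*

*Proof.* Start from $h=0$ and repeat the following.

1. Compute an $\eta$-approximate spectrum $q$ of the current function $h$, using Fact 2.2. From fresh examples, estimate $\langle f-h,\mathrm{sgn}\,h\rangle$ to within $\eta$.
2. If $|\hat p(a)-\hat q(a)|>4\eta$ for some $a$, set $\varphi=\mathrm{sgn}(\hat p(a)-\hat q(a))\,\chi_a$. Otherwise, if the estimate is below $-3\eta$, set $\varphi=-\mathrm{sgn}\,h$. Otherwise, stop and output $H=\mathrm{sgn}\,h$.
3. Replace $h$ by $h+\eta\varphi$, truncated pointwise to $[-1,1]$.

Allow at most $1+\lceil\eta^{-2}\rceil$ iterations, and choose the confidence parameters so that all spectra and estimates are accurate with probability at least $1-\delta$. The function $h$ is evaluated at a point by replaying the updates.

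Whenever an update is made, $\langle f-h,\varphi\rangle>2\eta$. Truncation only brings $h$ closer to $f$, so $\mathbf E(f-h)^2$ drops by at least $4\eta^2-\eta^2=3\eta^2$. This quantity starts at $1$, so the procedure stops within the allowed number of iterations. At that point,
$$\|\hat f-\hat h\|_\infty\le6\eta\qquad\text{and}\qquad\langle f-h,H\rangle\ge-4\eta .$$

For Item 1, use $\langle h,H\rangle=\mathbf E|h|\ge\langle h,c\rangle$ and Plancherel's identity to obtain
$$\langle f,H\rangle\ge\langle h,c\rangle-4\eta\ge\langle f,c\rangle-(6W+4)\eta .$$
Hence $\mathrm{dist}(f,H)\le\mathrm{dist}(f,c)+5W\eta$.

For Item 2, we have $|f-h|=1-fh\le(1-fh)fP=(f-h)P$ at every point. Therefore
$$\mathrm{dist}(f,H)\le\mathbf E|f-h|\le\langle f-h,P\rangle\le6W\eta=\varepsilon.\qquad∎$$

*Proof of Theorem 1.3.* The indicator $T$ of a non-empty affine subspace has $\|\hat T\|_1=1$. A parity decision tree with $s$ leaves therefore satisfies Item 1 with $W=s$.

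A DNF of parities with terms $T_1,\dots,T_s$ satisfies Item 2 with $P=2\sum_iT_i-1$ and $W=2s+1$, where $+1$ denotes true. A majority of an odd number $s$ of signed parities satisfies Item 2 with $P$ equal to their sum and $W=s$.

Obtain $p$ from Theorem 4.1 with threshold $\eta$, and run Theorem 5.1 on private examples. If only covertness is required, use Theorem 3.1 instead and replace the private examples by a fixed number of uniform queries. ∎

## 6 A Lower Bound for Perfectly Covert Algorithms

A non-adaptive $k$-server algorithm uses its coins to generate queries $X_1,\dots,X_q\in\mathbb F_2^n$. The positions are divided into fixed sets $V_1,\dots,V_k$, one for each server. The algorithm is *perfectly covert* if, for every $j$, the queries at positions outside $V_j$ are independent and uniform.

Such algorithms exist with $q=\mathrm{poly}(n,\gamma^{-k})$, as in [HJ23]. For example, in Algorithm 1 one can omit the padding points of each block and send its $k$ summands to $k$ different servers.

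In *LPN with preprocessing*, the points $A=(A_1,\dots,A_q)$ and a secret $a\in\mathbb F_2^n$ are uniform. An unbounded procedure sees $A$ and writes a string of advice. A decoder then receives $A$, the advice, and the labels $\chi_a(A_i)$, each flipped independently with probability $1/4$. It must find $a$. This is an average-case form of the decoding problem of Bruck and Naor [BN90]. The assumption in Theorem 1.4 is that no polynomial-time decoder with polynomial-length advice succeeds with probability $3/4$ for infinitely many $n$.

**Theorem 6.1** (Formal version of Theorem 1.4). *Let $n$ be sufficiently large, and let $k\ge3$, $2^{-n/4}\le\gamma<1/8$ and $q\le2^{n/4}$. Suppose that a perfectly covert, non-adaptive $k$-server algorithm makes $q$ queries, runs in time $t\ge q$, and outputs a $\gamma$-approximate spectrum of every Boolean function with probability at least $0.9$. If*
$$qn(8\gamma)^k\le1/100,$$
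*then LPN with preprocessing on $q$ samples can be solved with probability at least $3/4$, with decoding time and advice length $\mathrm{poly}(t,n)$.*

The main step is the following subsampling lemma. For $U\subseteq[q]$, define the entropy deficiency $\Delta(U)=n|U|-\mathrm H(X_U)$.

**Lemma 6.2.** *Suppose that the queries are perfectly covert. Let $T\subseteq[q]$ contain each position independently with probability $\rho$. Then $\mathbf E_T[\Delta(T)]\le\rho^kqn$.*

*Proof.* We first recall a standard inequality. Let $\phi$ be a supermodular function on subsets of $[v]$ with $\phi(\emptyset)=0$, and let $U$ contain each element independently with probability $\rho$. Then
$$\phi(U)=\sum_{i\in U}\big(\phi(U\cap[i])-\phi(U\cap[i-1])\big)\le\sum_{i\in U}\big(\phi([i])-\phi([i-1])\big).$$
Taking expectations gives
$$\mathbf E[\phi(U)]\le\rho\,\phi([v]).\tag{2}$$

Entropy is submodular, so $\Delta$ is supermodular. Fix $j$ and a set $Q$ of positions outside $V_j$. The function $\phi(U)=\Delta(Q\cup U)$ on subsets of $V_j$ is supermodular. Perfect covertness gives $\phi(\emptyset)=0$. By (2),
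$$\mathbf E\big[\Delta(Q\cup(T\cap V_j))\big]\le\rho\,\Delta(Q\cup V_j).$$

Apply this for $j=1,\dots,k$ in turn, each time conditioning on $T$ outside $V_j$. Each application replaces $T\cap V_j$ by $V_j$ and contributes a factor $\rho$. We obtain $\mathbf E[\Delta(T)]\le\rho^k\Delta([q])\le\rho^kqn$. ∎

*Proof of Theorem 6.1.* We proceed in three steps.

**The algorithm recovers a noisy parity.** Choose $a$ uniformly. Define $f$ independently at each point: $f(x)=\chi_a(x)$ with probability $4\gamma$, and $f(x)$ is a uniform sign otherwise. The expectation of $\hat f(b)$ is $4\gamma$ for $b=a$ and zero for $b\ne a$.

By Hoeffding's inequality, all coefficients differ from their expectations by less than $\gamma$, except with probability $2^{n+1}\exp(-\gamma^22^n/2)=o(1)$. In that case, every $\gamma$-approximate spectrum $p$ has $\hat p(a)>2\gamma$ and $|\hat p(b)|<2\gamma$ for $b\ne a$. Taking the largest coefficient of the output therefore recovers $a$ with probability at least $0.9-o(1)$.

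Since $k\ge3$, any two positions lie outside some $V_j$, so the corresponding queries are independent and uniform. All queries are thus distinct except with probability $q^22^{-n}=o(1)$. Up to this error, the answers can be generated as follows.

Let $T$ contain each position independently with probability $\rho=8\gamma$. At each $i\in T$, return $\chi_a(X_i)$ flipped with probability $1/4$. At all other positions, return a uniform sign. Each answer then has correlation $\rho/2=4\gamma$ with $\chi_a(X_i)$, as required.

**The informative queries are nearly uniform.** Let $A$ list the points $X_T$ in order, followed by $q-|T|$ fresh uniform points. For fixed $T$, the relative entropy of $A$ from the uniform distribution is $\Delta(T)$.

By convexity and Lemma 6.2, the unconditional relative entropy is at most $\rho^kqn\le1/100$ bits. Pinsker's inequality shows that $A$ is within statistical distance $0.06$ of uniform.

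**The decoder.** Let $\alpha$ consist of the algorithm's coins, the set $T$, and the answers at positions outside $T$. The pair $(A,\alpha)$ is independent of $a$ and of the label noise.

Given $\alpha$ and noisy labels for $A$, the decoder uses the first $|T|$ labels as the answers at the positions in $T$. It runs the algorithm and returns the character with the largest coefficient. For $(A,\alpha)$ distributed as above, it finds $a$ with probability at least $0.9-o(1)$.

Now let $A$ be uniform. The preprocessing samples $\alpha$ from its conditional distribution given $A$, and writes arbitrary advice if that distribution is undefined. The joint distribution of $(A,\alpha)$ changes by at most $0.06$. The decoder therefore succeeds with probability at least $0.84-o(1)\ge3/4$. Its running time and advice length are $\mathrm{poly}(t,n)$. ∎
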